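\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\V}{{\cal V}}
\newcommand{\D}{{\cal D}}
\newcommand{\p}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf Hamiltonian description of the fermionic flows}\\[0.3cm]
{\Large\bf of two-dimensional Toda lattice hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
We show that every flow of the two-dimensional fermionic $(K,M)$-Toda lattice
hierarchy, including every fermionic flow, is Hamiltonian for all $K$ and $M$.
The linear $R$-matrix bracket splits into two local Poisson brackets, which remain
defined when the Lax operators have opposite parities. The Hamiltonians are mixed
supertraces of the two Lax operators. They are infinite series of local functionals
and realize the superalgebra of the flows. Every bosonic flow is Hamiltonian for both
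brackets, and for even $KM$ one bracket generates the whole hierarchy. The result is
optimal in the polynomial class: a fermionic flow has no local Hamiltonian, and for
odd $KM$ no single local bracket is enough.

\section{Introduction}

The two-dimensional Toda lattice (2D TL) and its hierarchy go back to \cite{Mikh,UT}.
Carlet \cite{Carlet} obtained their Hamiltonian structures by the $R$-matrix method
\cite{STS}. Gribanov, Kadyshevsky and Sorin \cite{GKS,GKS2} introduced a graded
version, the 2D fermionic $(K,M)$-TL hierarchy, which contains the known
supersymmetric 2D TL equations. It has two Lax operators $L^+$, $L^-$ of parities
$K$, $M$ and two series of flows $D^+_s$, $D^-_s$ of parities $sK$, $sM$. For even
$K$ and $M$ these authors found two Hamiltonian structures. For odd $K$ and $M$ they
found one odd bracket and Hamiltonians for the bosonic flows only, as in the super KP
hierarchy \cite{GP}. They left open the Hamiltonian description of the fermionic
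flows, the existence of a second structure for odd Lax operators, and the case of
opposite parities. We know of no later published solution of these problems.

The square of a fermionic flow is a nonzero bosonic flow, so its Hamiltonian must
have a nonzero bracket with itself. The usual Hamiltonians $\str (L^\pm)^s$ are
preserved by all the flows and cannot have this property. In the present paper we use
instead the mixed supertraces
\begin{equation}\label{G}
G^+_s=\str\big((L^+)^sL^-\big),\qquad G^-_s=\str\big((L^-)^sL^+\big).
\end{equation}
We construct local Poisson brackets $\{\,,\}_+$ and $\{\,,\}_-$ of parities $K$ and
$M$ and prove that
$$
D^+_s=\{G^+_s,\,\cdot\,\}_-,\qquad D^-_s=\{G^-_s,\,\cdot\,\}_+
\qquad\mbox{for all } K,M,s\geqslant1 .
$$
Thus the flows built from one Lax operator are generated by the bracket that belongs
to the other. This gives positive answers to all three problems. We also prove that
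one local polynomial bracket can serve the whole hierarchy if and only if $KM$ is even.

Several ingredients have precedents. Our brackets are Lie--Poisson brackets of
semidirect products \cite{MRW}, and for equal parities their sum is the first
structure of \cite{Carlet,GKS}. Hamiltonians depending on both Lax symbols were used
by Carlet and Mertens \cite{CM} for the dispersionless bosonic hierarchy, and the
cancellation behind our eq.~\p{inv} occurs there. Nonlocal charges which are Poisson
square roots of the local ones are known for the supersymmetric KdV equation \cite{DM}.

The paper is organized in the following way. Sec.~2 fixes the operators, functionals
and brackets under consideration. In Sec.~3 we split the $R$-matrix bracket.
Sec.~4 recalls the hierarchy, and Sec.~5 gives its Hamiltonian description, which is
summarized as Theorem~2. In Sec.~6 we prove that this description is optimal.
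Sec.~7 lists the remaining questions.

\section{Difference operators and functionals}

In this section we set up the sign conventions and the meaning of the word ``local''.

Let $\V$ be the supercommutative algebra of complex polynomials in the fields
$u_{k,j}$, $v_{k,j}$ ($k\geqslant0$, $j\in\mathbb Z$) of parity $k$ mod $2$. We write
difference operators as infinite matrices over $\V$. The matrix unit $e_{ij}$ has
degree $j-i$ and parity $j-i$ mod $2$, and it supercommutes with $\V$. The part of
$X$ of degree $m$ is $X_m$, and $X_+=X_{\geqslant0}$, $X_-=X_{<0}$. We denote parity
by $d$, the supercommutator by $[\,,]$, and put $\str X=\sum_j(-1)^jX_{jj}$. The Lax
operators are
\begin{equation}\label{L}
L^+=\sum_{k,j}e_{j,\,j+K-k}\,u_{k,j},\qquad
L^-=\sum_{k,j}e_{j,\,j+k-M}\,v_{k,j},\qquad K,M\geqslant1 .
\end{equation}
Their parities are $K$ and $M$. To avoid signs we freely adjoin independent odd
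constants and use them to give an object the parity we need.

In \cite{GKS} matrices are multiplied without signs. The signs are carried by an
involution $*$, which negates the fermionic coefficients, and by the bracket
$[X,Y\}=XY-(-1)^{d_Xd_Y}Y^{*(d_X)}X^{*(d_Y)}$ of \cite{KS}. The two descriptions are
equivalent. Indeed, the product $X\circ Y=X^{*(d_Y)}Y$ is associative, the composite
operators $(L)^s_*$ of \cite{GKS} are its powers, and
$$
[X^{*(d_Y)},Y\}=X\circ Y-(-1)^{d_Xd_Y}\,Y\circ X .
$$
With respect to $\circ$ the fields supercommute with the matrix units and multiply in
the opposite order. Multiplying the odd elements of $\V$ by $\sqrt{-1}$ restores the
order and turns $\circ$ into our product.

A {\it series} is an arbitrary, possibly infinite, linear combination of monomials in
the fields. It is determined by its values on {\it finite configurations}, in which
all but finitely many fields are set to zero. A derivation of $\V$ acts on series
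term by term if each monomial occurs in the images of only finitely many fields.

A {\it local functional} is the sum of all translates, by even numbers of sites, of
one polynomial without constant term. A series is {\it quasi-local} if, for every
$n$, the terms in which the first indices $k$ of the fields add up to $n$ form a
local functional. The supertraces \p{G} are quasi-local. Their monomials are closed
paths of $s+1$ steps on the lattice, and for given $n$ there are finitely many such
paths up to translation. They converge absolutely whenever the fields are absolutely
summable over $k$ and $j$.

A Poisson bracket of parity $\epsilon$ makes $\V$, with its parity shifted by
$\epsilon$, a Lie superalgebra in which $\{f,\cdot\}$ is a derivation of the product.
It suffices to define it on functions of parity $\epsilon$, where it is an ordinary
Lie bracket. Put $\dim u_{k,j}=k$ and $\dim v_{k,j}=K+M-k$, which is the length
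dimension of \cite{GKS} times $-2$. We call a Poisson bracket on $\V$ {\it local} if
\begin{enumerate}
\item[(i)] it is invariant under translation by two sites, and the bracket of two
fields with given first indices vanishes when their sites are far enough apart;
\item[(ii)] it changes the dimension by a bounded amount.
\end{enumerate}
Both structures of \cite{GKS} are local in this sense. For a local bracket and
$f\in\V$, the derivation $\{f,\cdot\}$ acts on series. Indeed, if the image of a
field contains a given monomial, then (ii) bounds the first index of this field and
(i) bounds its site.

A derivation $D$ of $\V$ is {\it Hamiltonian}, with a series $G$ as its Hamiltonian,
if $Df=\{G,f\}$ for all $f\in\V$. The Jacobi identity, applied to each monomial of
$G$, shows that $D$ then preserves the bracket.

\section{Splitting of the $R$-matrix bracket}

In this section we construct the two brackets and compute the Hamiltonian vector
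fields of supertraces.

The gradients $X=\nabla^+f$ and $Y=\nabla^-f$ are defined by
$\delta f=\str(\delta L^+X)+\str(\delta L^-Y)$ for an even variation $\delta$. Those
of a second function $g$ are denoted by $X',Y'$. If $f$ and $g$ have parity $K$, then
$X$ and $X'$ are even, and we set
\begin{equation}\label{Pplus}
\{f,g\}_+=\str L^+\big([X_+,X'_+]-[X_-,X'_-]\big)
+\str L^-\big([X_+,Y']-[X'_+,Y]\big).
\end{equation}
If $f$ and $g$ have parity $M$, then $Y$ and $Y'$ are even, and we set
\begin{equation}\label{Pminus}
\{f,g\}_-=\str L^-\big([Y_-,Y'_-]-[Y_+,Y'_+]\big)
+\str L^+\big([Y_-,X']-[Y'_-,X]\big).
\end{equation}
In each formula one of the Lax operators is merely acted upon, so its parity is
immaterial.

Let us check the Jacobi identity, first for unconstrained matrices $L^\pm$. The
brackets are linear, so it is enough to consider linear functions, that is, pairs
$(X,Y)$ of constant finite matrices. Let ${\sf g}={\sf g}_+\dotplus{\sf g}_-$ be the
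Lie algebra of even finite matrices, and let ${\sf g}_-^{op}$ be ${\sf g}_-$ with the
opposite bracket. Eq.~\p{Pplus} is the Lie bracket of the semidirect product of
${\sf g}_+\oplus{\sf g}_-^{op}$ with the abelian space of matrices $Y$. Here
${\sf g}_+$ acts by commutators and ${\sf g}_-^{op}$ acts trivially.
Eq.~\p{Pminus} has the same form, with the roles of $X,Y$ and of
${\sf g}_+,{\sf g}_-$ interchanged. Hence both are Poisson brackets.

For a matrix $\xi$ define the vector field $\rho(\xi)$ by
\begin{equation}\label{rho}
\rho(\xi)L^+=[\xi_-,L^+],\qquad \rho(\xi)L^-=-[\xi_+,L^-],
\end{equation}
and put $\mu_f=[L^+,X]+[L^-,Y]$. Using $\str([A,B]C)=\str(A[B,C])$, we rewrite
(\ref{Pplus}--\ref{Pminus}) as
\begin{equation}\label{tensors}
\begin{array}{ll}
\{f,L^+\}_+=[X_-,L^+]+(\mu_f)_{\leqslant0},\qquad & \{f,L^-\}_+=-[X_+,L^-],\\[1mm]
\{f,L^+\}_-=-[Y_-,L^+], & \{f,L^-\}_-=[Y_+,L^-]+(\mu_f)_{>0}.
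\end{array}
\end{equation}
Let $L^\pm$ have the form \p{L}. Then the variations \p{tensors} of $L^+$ have degrees
at most $K-1$, and those of $L^-$ have degrees at least $-M$. Therefore both brackets
restrict to the operators \p{L}, and $u_{0,j}$ are their Casimir functions. The
components of $X$ of degree $<-K$ and of $Y$ of degree $>M$ drop out of \p{tensors}.
The bracket of two matrix entries vanishes unless they share an index, and it lowers
the dimension by $K$. So both brackets are local.

Suppose that $K\equiv M$ mod $2$. Decompose a pair of even matrices as
$$
(X,Y)=(A,A)+C,\qquad A=X_++Y_-,\qquad C=(X_--Y_-,\;Y_+-X_+).
$$
The sum of the Lie brackets in \p{Pplus} and \p{Pminus} equals
$([A,A'],[A,A'])-[C,C']$. This is the Lie bracket of a direct sum, namely the
$R$-bracket of \cite{Carlet}. Thus the sum of \p{Pplus} and \p{Pminus} is again a
Poisson bracket, and by \p{tensors} it is the first structure $\{\,,\}_1$ of \cite{GKS}.

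Finally, let $F$ be the supertrace of a product of at least two factors $L^\pm$,
multiplied by a constant so as to have the parity of the bracket in question. On a
finite configuration the gradients of $F$ are finite matrices, so \p{tensors} applies.
Regarded as a function of unconstrained matrices, $F$ is unchanged by
$\delta L^\pm=[\zeta,L^\pm]$ for every even $\zeta$. This variation equals
$\str(\zeta\mu_F)$, so $\mu_F=0$ and
\begin{equation}\label{inv}
\{F,\,\cdot\,\}_+=\rho(\nabla^+F),\qquad \{F,\,\cdot\,\}_-=-\rho(\nabla^-F).
\end{equation}
These equalities hold on all finite configurations, and hence as identities of series.
We have proved the following statement.

\medskip
{\bf Theorem 1.} {\it Let $K,M\geqslant1$ be arbitrary. Then\\
a) eqs.~\p{Pplus} and \p{Pminus} define local Poisson brackets of parities $K$ and $M$;\\
b) if $K\equiv M$ mod $2$, they are compatible and
$\{\,,\}_++\{\,,\}_-=\{\,,\}_1$;\\
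c) supertraces of products of the Lax operators generate the vector fields \p{inv}.}

\section{2D fermionic $(K,M)$-Toda lattice hierarchy}

In this section we write the hierarchy of \cite{GKS} in our conventions.

Its flows are the vector fields
\begin{equation}\label{flows}
D^+_s=-\rho\big((L^+)^s\big),\qquad D^-_s=\rho\big((L^-)^s\big),\qquad s\geqslant1 .
\end{equation}
They map $\V$ to $\V$, are homogeneous with respect to the dimension, and act on
series. To recover \p{flows} from the Lax equations of \cite{GKS}, replace each
derivative $D$ there by $X\mapsto(-1)^{d_Dd_X}DX$, which is a left derivation of the
product $\circ$. Under the identification of Sec.~2 this only multiplies the fermionic
flows by a square root of $-1$. Accordingly, with $K^+=K$ and $K^-=M$, the algebra of
flows of \cite{GKS} reads
\begin{equation}\label{alg}
[D^\pm_s,D^\pm_p]=-\big(1-(-1)^{spK^\pm}\big)D^\pm_{s+p},\qquad [D^+_s,D^-_p]=0 .
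\end{equation}
In particular, $(D^\pm_s)^2=-D^\pm_{2s}$ for a fermionic flow.

An even power of an operator commutes with that operator, and so does any power of an
even operator. Therefore a bosonic flow $\D=D^\pm_s$ acts on both Lax operators by
the same commutator:
\begin{equation}\label{bos}
\D L^+=[B,L^+],\qquad \D L^-=[B,L^-],\qquad B=\big((L^\pm)^s\big)_\pm .
\end{equation}
Consequently, all supertraces of products of $L^+$ and $L^-$ are integrals of the
bosonic flows.

\section{Hamiltonian structures of the hierarchy}

In this section we apply Theorem 1 to the flows \p{flows}.

Let $\eta$ be a constant of parity $sM$, so that $\xi=\eta(L^-)^s$ is even. The
functional $\eta G^-_s=\str(L^+\xi)$ has parity $K$, and its gradient with respect to
$L^+$ is $\xi$. By \p{inv} it generates $\rho(\xi)=\eta D^-_s$ through $\{\,,\}_+$.
In the same way, for $\eta$ of parity $sK$, the functional $\eta G^+_s$ generates
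$-\rho(\eta(L^+)^s)=\eta D^+_s$ through $\{\,,\}_-$. Removing $\eta$, we obtain
\begin{equation}\label{main}
D^+_s=\{G^+_s,\,\cdot\,\}_-,\qquad D^-_s=\{G^-_s,\,\cdot\,\}_+ .
\end{equation}
Although $G^\pm_s$ are infinite series, their brackets with the fields in \p{main}
are polynomials, because all the infinite sums cancel in $\mu_F$.

Next we compute $\{G^-_s,G^-_p\}_+=D^-_sG^-_p$. With $\xi=\eta(L^-)^s$ as above,
$$
\eta D^-_sL^+=[\xi_-,L^+],\qquad
\eta D^-_s(L^-)^p=[\xi_-,(L^-)^p]-[\xi,(L^-)^p].
$$
The terms with $\xi_-$ cancel under the supertrace, and
$[\xi,(L^-)^p]=\eta\,(1-(-1)^{spM})(L^-)^{s+p}$. The computation for $G^+_s$ is the
same, and the result is
\begin{equation}\label{Galg}
\{G^\pm_s,G^\pm_p\}_\mp=-\big(1-(-1)^{spK^\pm}\big)G^\pm_{s+p}.
\end{equation}
This reproduces \p{alg} with no central term.

For a bosonic flow $D^\pm_s$ the usual Hamiltonian
$H^\pm_{s+1}=\frac1{s+1}\str(L^\pm)^{s+1}$ has parity $K^\pm$ and gradient
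$(L^\pm)^s$. Hence \p{inv} gives a second representation,
\begin{equation}\label{second}
D^\pm_s=-\{H^\pm_{s+1},\,\cdot\,\}_\pm\qquad (sK^\pm\mbox{ even}).
\end{equation}
The functionals $H^\pm_{s+1}$ are preserved by all the flows \p{flows}.

For $K\equiv M$ mod $2$ the representations \p{main} and \p{second} are linked by the
Lenard--Magri recursion \cite{Magri}. For even $sK$ put
\begin{equation}\label{Cas}
F(\lambda)=\frac1{s+1}\str(L^++\lambda L^-)^{s+1}=H^+_{s+1}+\lambda G^+_s+\dots+
\lambda^{s+1}H^-_{s+1}.
\end{equation}
Then $\nabla^-F=\lambda\nabla^+F$, and \p{inv} yields
$\lambda\{F,\cdot\}_++\{F,\cdot\}_-=0$. These results are collected in the following
theorem.

\medskip
{\bf Theorem 2.} {\it Let $K,M\geqslant1$ be arbitrary. Then\\
a) every flow of the 2D fermionic $(K,M)$-TL hierarchy, bosonic or fermionic, has the
Hamiltonian form \p{main}, with a local bracket and a quasi-local Hamiltonian;\\
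b) the Hamiltonians satisfy the relations \p{Galg} of the superalgebra of flows;\\
c) every bosonic flow is Hamiltonian for both brackets, by \p{main} and \p{second};
if $K\equiv M$ mod $2$, the brackets form a pencil with the Casimir functionals \p{Cas};\\
d) if $K$ is even, the single even bracket $\{\,,\}_+$ generates the whole hierarchy,
with Hamiltonians $-H^+_{s+1}$ and $G^-_s$; if $M$ is even, so does $\{\,,\}_-$, with
Hamiltonians $G^+_s$ and $-H^-_{s+1}$.}

\medskip
For odd $K$ and $M$, item c) supplies a second odd structure compatible with
$\{\,,\}_1$. For opposite parities, item d) covers all the flows.

Let $u^{(s)}_{k,j}$ and $v^{(s)}_{k,j}$ be the coefficients of $(L^\pm)^s_*$. In the
notation and with the product of \cite{GKS}, the Hamiltonians are
$$
G^+_s=\sum_{j,k}(-1)^{j+kM}u^{(s)}_{k,j}\,v_{k+M-sK,\;j+sK-k},\qquad
G^-_s=\sum_{j,k}(-1)^{j+kK}v^{(s)}_{k,j}\,u_{k+K-sM,\;j+k-sM},
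$$
where fields with a negative first index are zero. Since $u_{0,j}$ are Casimir
functions, one may set $u_{0,j}=1$. For $K=M=1$ the flows $D^\pm_1$ then give the
supersymmetric Toda equation $D^+_1D^-_1\ln v_{0,j}=v_{0,j+1}-v_{0,j-1}$ \cite{GKS2}.
Both are generated by one bosonic functional,
$$
G^-_1=-G^+_1=\sum_{j,k}(-1)^{j+k}\,v_{k,j}\,u_{k,\,j+k-1},
$$
through the two halves of $\{\,,\}_1$. For any odd $K$ and $M$ we have
$G^-_1=-G^+_1$, so the fermionic flow $D^+_1-D^-_1=\{G^+_1,\cdot\}_1$ is Hamiltonian
for the bracket of \cite{GKS} itself.

\section{Optimality of the Hamiltonian description}

In this section we show that the Hamiltonians of the fermionic flows cannot be local,
and that two brackets are necessary when $K$ and $M$ are odd.

For a function $f$ with gradients $X,Y$ put
\begin{equation}\label{Z}
Z_f=[L^+,X]_{>0}-[L^-,Y]_{\leqslant0},\qquad\mbox{so that}\qquad
\rho(\xi)f=\str(\xi Z_f)
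\end{equation}
for even $\xi$. Note that the diagonal of $Z_f$ vanishes at $v=0$.

\medskip
{\bf Lemma 1.} {\it Let $D=D^\pm_s$ be a fermionic flow and $\D=D^\pm_{2s}$. If $G$
is a local functional and $\D G=0$, then $DG=0$.}

\medskip
{\bf Proof.} We may assume that $G$ has definite parity. By \p{flows} and \p{Z} it is
enough to show that $Z=Z_G$ vanishes. Up to translation, $Z$ has finitely many nonzero
entries, and they are polynomials.

Let $B$ be the matrix \p{bos} for $\D$, and let $\xi$ be a constant even finite
matrix. For either sign, $\rho(\xi)B=[\xi_-,B]_+-[\xi_+,B]_-$. Hence
\begin{eqnarray*}
[\D,\rho(\xi)]\,L^+&=&\big[[\xi_-,B]-\rho(\xi)B,\,L^+\big]=\big[[\xi,B]_-,L^+\big],\\
{}[\D,\rho(\xi)]\,L^-&=&-\big[[\xi_+,B]+\rho(\xi)B,\,L^-\big]=-\big[[\xi,B]_+,L^-\big].
\end{eqnarray*}
Thus $[\D,\rho(\xi)]=\rho([\xi,B])$. Applying this to $G$, we get
\begin{equation}\label{DZ}
\D Z=[B,Z].
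\end{equation}

{\it The case $\D=D^+_{2s}$.} Put $n=2sK$. The matrix $B$ and the derivatives $\D v$
contain $u_l$ only with $l\leqslant n$, and $\D u_0=0$. For $k\geqslant1$ the
derivative $\D u_{k,r}$ contains $u_l$ only with $l\leqslant k+n$. The field $u_{k+n}$
enters it at the sites $r$ and $r+n$, each time multiplied by a monomial in $u_0$.

Suppose that $Z$ depends on some $u_k$ with $k\geqslant1$, and take the largest such
$k$. Choose an entry $z$ depending on $u_k$, and the largest site $r$ at which it does.
Then $\D z$ depends on $u_{k+n,r+n}$, whereas $[B,Z]$ does not. This contradicts
\p{DZ}, so $Z$ is independent of all $u_k$ with $k\geqslant1$.

Suppose that $Z\neq0$. Let $m$ be its highest degree and $z_i=Z_{i,i+m}$. The terms of
\p{DZ} of degree $m+n-1$ which are linear in $u_1$ give $[B_{n-1},Z_m]=0$, that is,
$$
b_i\,z_{i+n-1}=\pm z_i\,b_{i+m},\qquad b_i=B_{i,i+n-1}.
$$
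Here $b_i$ is a combination of $u_{1,i},u_{1,i+K},\dots,u_{1,i+n-K}$ whose
coefficients are monomials in $u_0$. If $m\neq0$, the leftmost field $u_1$ occurs on
one side only, which forces $Z_m=0$. If $m=0$, then $z_{i+n-1}=\pm z_i$ for all $i$.
As $z_i$ depends only on fields near the site $i$, it is a constant, and it is zero
because it vanishes at $v=0$. Both cases contradict the choice of $m$.

{\it The case $\D=D^-_{2s}$.} Put $n=2sM$. Now $B$ and $\D u$ contain $v_l$ only with
$l<n$. For every $k\geqslant0$ the highest field in $\D v_{k,r}$ is $v_{k+n}$, at the
sites $r$ and $r-n$, multiplied by monomials in $v_0$. The same argument, with the
smallest site $r$, shows that $Z$ is independent of all the fields $v$. If $Z\neq0$
and $m$ is its lowest degree, then \p{DZ} gives $[B_{-n},Z_m]=0$. The entries of
$B_{-n}$ are pairwise distinct monomials in $v_0$, so $m=0$. But $Z_0$ is independent
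of $v$ and vanishes at $v=0$, a contradiction. $\blacksquare$

\medskip
{\bf Lemma 2.} {\it Let $M$ be odd, and let a local Poisson bracket be preserved by
all the flows $D^-_p$. Then the brackets $\{u_{k,i},v_{l,j}\}$ vanish at $v=0$.}

\medskip
{\bf Proof.} Let $\epsilon$ be the parity of the bracket and $L=L^-$. Let $f$ and $g$
be two of the fields $u$, multiplied by independent constants so as to have parity
$\epsilon$. The matrix $E_f=\{f,L\}|_{v=0}$ is odd, and each of its diagonals has
finitely many nonzero entries. We must show that $E_f=0$. The matrix $Z_f$ has parity
$\epsilon$. It is finite, strictly upper triangular and independent of $v$.

The even derivation $D=\eta D^-_p$ raises the degree in $v$ by $p$, and
$Dg=\str(\eta L^pZ_g)$. In the identity $D\{f,g\}=\{f,Dg\}-\{g,Df\}$ we collect the
terms of degree $p-1$ in $v$. After a cyclic permutation in the second supertrace this
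gives
\begin{equation}\label{key}
\sum_{a+b=p-1}\Big(\str(L^aE_fL^bZ_g)
-(-1)^{(b+1)(a+\epsilon)}\str(L^aZ_fL^bE_g)\Big)=0 .
\end{equation}

Suppose that $(E_f)_{ij}\neq0$. If $i=j$, we take the last nonzero diagonal entry.
Choose $q>\max(i,j)+2$ larger than all the indices of nonzero entries of $Z_f$, and let
$g$ be proportional to $u_{1,q+1}$. By \p{Z}, $Z_g$ has just two nonzero entries. They
stand at $(q,q+1)$ and $(q+K,q+K+1)$, and the first is proportional to $u_{0,q}$.

We regard the entry $L_{rt}$ as an edge $r\to t$. Let ${\sf m}$ be the product of the
entries along the descending path $q+1\to q\to\dots\to i$ and the ascending path
$j\to q-1\to q$. Let ${\sf m}'={\sf m}\,L_{q-2,q-2}$. We extract the coefficients of
${\sf m}$ and ${\sf m}'$ from \p{key}, for the two corresponding values of $p$.

A contributing term is a closed walk. It consists of the edges of the monomial, an
entry $(r,t)$ of $E_f$ or $Z_f$, and an entry $(r',t')$ of $Z_g$ or $E_g$. Each site is
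entered as often as it is left, so, as formal sums of sites,
$$
[t]-[r]+[t']-[r']=[j]-[i]+[q+1]-[q].
$$
In the first supertrace the choice $(r',t')=(q+K,q+K+1)$ is impossible, since
$[t]-[r]$ would then contain both $-[q]$ and $-[q+K+1]$. So $(r',t')=(q,q+1)$, and
$(r,t)=(i,j)$ if $i\neq j$. If $i=j$, then $r=t$ is a site of the walk, so
$r\geqslant j$, and $r=j$ by the choice of the entry. In the second supertrace
$r<t<q$, which again forces $(r',t')=(q,q+1)$ and $(r,t)=(i,j)$.

In both supertraces, therefore, $L^a$ runs from $q+1$ to $i$ and uses all the
descending edges. Then $L^b$ consists of the two ascending edges, and the loop at
$q-2$, if present, belongs to $L^a$. Hence $b=2$. If $\Pi$ is the product of the two
ascending terms of $L$, eq.~\p{key} gives
$$
\str(e_{q+1,i}\,E_f\,\Pi\,Z_g)=(-1)^{a+\epsilon}\,\str(e_{q+1,i}\,Z_f\,\Pi\,E_g),
$$
with $a=q+1-i$ for ${\sf m}$ and $a=q+2-i$ for ${\sf m}'$. The two signs are opposite,
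so the left-hand side is zero. Up to the constant in $g$, it equals
$\pm(E_f)_{ij}\,u_{0,q}\,L_{j,q-1}L_{q-1,q}$. Thus $(E_f)_{ij}=0$, a contradiction.
$\blacksquare$

\medskip
{\bf Theorem 3.} {\it a) No fermionic flow $D^\pm_s$ has a local functional as its
Hamiltonian for any local Poisson bracket, even or odd.\\
b) Let $K$ and $M$ be odd. If a local Poisson bracket is preserved by all the flows
$D^-_p$, then no fermionic flow $D^+_s$ has a quasi-local Hamiltonian for it.\\
c) One local Poisson bracket generating all the flows of the hierarchy from
quasi-local Hamiltonians exists if and only if $KM$ is even.}

\medskip
{\bf Proof.} a) Local functionals obey the Jacobi identity, as one sees by passing to
a periodic lattice of large even period, where they become polynomials. Suppose that
$D=\{G,\cdot\}$ is a fermionic flow, and put $\D=-D^2$. Then
\begin{equation}\label{Jac}
\{G,G\}=DG,\qquad \{\{G,G\},\,\cdot\,\}=-2\D,\qquad \{\{G,G\},G\}=0 .
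\end{equation}
The last two relations give $\D G=0$. By Lemma 1, $DG=0$, and then $\D=0$ by the
first two. This is false, as the expressions for $\D u_{k,r}$ and $\D v_{k,r}$ in the
proof of Lemma 1 show.

b) For polynomials $f,g$ in the fields $u$ put $\{f,g\}_0=\{f,g\}|_{v=0}$. By Lemma 2,
$\{f,h\}|_{v=0}=\{f,h|_{v=0}\}_0$ for every series $h$. So $\{\,,\}_0$ inherits the
Jacobi identity and is a local Poisson bracket on the fields $u$.

Suppose that $D=D^+_s$ is fermionic and has a quasi-local Hamiltonian. Let $G$ be the
value of this Hamiltonian at $v=0$. Since $Du$ does not involve $v$, we have
$Du=\{G,u\}_0$. Moreover, $G=\sum_{n\geqslant0}G_{(n)}$, where $G_{(n)}$ is a local
functional of dimension $n$. By condition (ii), only finitely many $G_{(n)}$
contribute to each dimension in \p{Jac}, so \p{Jac} holds for $\{\,,\}_0$. Hence
$\D G=0$, and $\D G_{(n)}=0$ for every $n$ because $\D$ is homogeneous. Lemma 1 gives
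$DG=0$, so $\D u=0$, which is false.

c) For even $KM$ this is Theorem 2d). For odd $KM$ such a bracket would be preserved
by all the flows $D^-_p$, and it would generate $D^+_1$, contrary to b).
$\blacksquare$

\section{Conclusion}

We have put every flow of the 2D fermionic $(K,M)$-TL hierarchy in Hamiltonian form,
for all parities of the Lax operators. The brackets are the two halves of the linear
$R$-matrix bracket, and the Hamiltonians are the mixed supertraces \p{G}. The bosonic
flows are Hamiltonian for both brackets. The least number of local brackets needed to
describe the whole hierarchy is one for even $KM$ and two for odd $KM$.

Some questions remain. Each fermionic flow has received one Hamiltonian
representation, and we have not looked for a second one. Theorem 3 concerns brackets
and Hamiltonian densities which are polynomial in the fields. It does not cover
nonlocal brackets, or logarithms and negative powers of the leading coefficients
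$u_{0,j}$, $v_{0,j}$. It would also be of interest to know whether the mixed
supertraces survive the further reduction that leads to the $N=(0|2)$ equation
\cite{GKS2}.

\end{document}
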